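# Optimal Estimation of Fermionic Gaussian Channels with a Hidden Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fermionic Gaussian channel describes $n$ free-fermion modes coupled to an environment that cannot be observed. Optimal tomography has been studied in the two extreme cases, Gaussian states and Gaussian unitaries. We determine the query complexity of the general case: $\Theta(n^2/\varepsilon^2)$ queries are necessary and sufficient for diamond error $\varepsilon$. More generally, $\Theta(n^2M/\varepsilon^2)$ queries are necessary and sufficient to produce an estimate that no adaptive $M$-query experiment distinguishes from the truth with advantage above $\varepsilon$. No assumption is made on the noise, and the bounds have no logarithmic factors. Our estimator makes all of its queries in parallel. It also adapts to the unknown noise level $\nu$ of the channel, reaching diamond error $\varepsilon$ with $O(n^2/\varepsilon+\nu n^2/\varepsilon^2)$ queries. Entanglement between the queries cannot be dropped: product probes, including copies of the Choi state, require $\Omega(n^3/\varepsilon^2)$ queries.

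## 1. Introduction

Free fermions model hopping, pairing and matchgate circuits. In any device they also exchange particles with modes that are never measured. The resulting dynamics is described by a Gaussian channel [2].

In this paper we identify $n$ modes with $n$ qubits through the Jordan–Wigner transformation. A *Gaussian channel* is a map
$$
\Lambda(\rho)=\operatorname{tr}_{\rm env}\big[U(\rho\otimes|0\rangle\langle0|)U^\dagger\big].\tag{1.1}
$$
Here the environment consists of any finite number of further modes in the vacuum $|0\rangle$. The unitary $U$ is Gaussian, meaning that $U^\dagger\gamma_jU=\sum_kR_{jk}\gamma_k$ for the Majorana operators $\gamma_j$ and a real orthogonal matrix $R$. Mixed Gaussian environments are included, by purification. We assume $n\ge2$ throughout.

A learner may apply $\Lambda$ a total of $N$ times and perform arbitrary quantum operations, after which it outputs a classical description of a channel $\hat\Lambda$. Let $\operatorname{dist}_M(\hat\Lambda,\Lambda)$ be the largest trace distance between the final states of an adaptive experiment that makes $M$ calls to $\hat\Lambda$ or to $\Lambda$. This is a metric, and $\operatorname{dist}_1=\frac12\|\hat\Lambda-\Lambda\|_\diamond$ is the diamond distance. We ask how large $N$ must be for $\operatorname{dist}_M\le\varepsilon$ to hold with probability $2/3$.

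Model (1.1) contains two problems that have been studied separately.

*1. Gaussian states.* If $\Lambda$ discards its input, the task is state tomography, and $\Theta(n^2/\varepsilon^2)$ copies are optimal [4, 14].

*2. Gaussian unitaries.* If there is no environment, the task is to learn fermionic linear optics, and the cost scales as $1/\varepsilon$ [7, 9].

A general Gaussian channel has features of both. Coherent errors add up over the modes, so some parameters must be estimated more accurately than tomography of the Choi state allows. That accuracy has to be obtained while information leaks into an unknown environment.

### 1.1. Our contributions

**Identifiability.** The unitary $U$ is not identifiable, since a rotation of the environment does not change $\Lambda$. Proposition 2 shows that this is the only cost of not observing the environment. For the probes we use, every measurement that is invariant under Gaussian rotations of the environment can be carried out without access to it.

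**Estimation.** Algorithm 1 applies the channel in parallel to one entangled probe and performs a covariant measurement. The probe depends only on $n$ and $N$.

**Statistical guarantees.** The error of the estimated dilation splits into a scalar, which measures leakage, and a complex orthogonal matrix acting on the system. Theorem 3 bounds both. It follows that $O(n^2M/\varepsilon^2)$ queries suffice (Corollary 5), and Theorem 6 gives the matching lower bound. Theorem 7 shows that product probes lose a factor $n$.

### 1.2. Related literature

Walter and Witteveen [14] obtained optimal tomography of Gaussian states from a Gaussian version of the random purification channel of [13]; see also [4]. By Theorem 7, applying such a method to the Choi state cannot give the optimal rate for channels.

For Gaussian unitaries, Oszmaniec et al. [12] used $\tilde O(n^5/\varepsilon^2)$ queries. Christensen and Zhao [7] gave efficient algorithms with $\tilde O(n^4/\varepsilon)$ queries, or $\tilde O(n^3/\varepsilon)$ with $n$ ancillas. He, Li and Yang [9] give a query-optimal parallel protocol for unitary channels and apply it to Gaussian unitaries. We do not claim the unitary case of our upper bound as new. Optimal methods for unstructured channels [5] have a cost exponential in $n$. To our knowledge, the query complexity of general Gaussian channels was not known.

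Several of our tools have precedents:

- Proposition 2 is a Gaussian counterpart of the local test of [5]. Its proof combines the group-algebra observation of [14] with the error-correction argument of [1, 11].
- The covariant measurement follows [6], and the sine profile on separated windows of highest weights follows [15].
- Covariant estimation of unstructured isometries is studied in [16], and overlaps of dilations are a standard device in channel metrology [8].
- Theorem 6 uses the dimension-ratio argument that [14] applies to Gaussian states.

The main new step is the analysis of the measurement when the environment is present. It rests on an exact formula for the error of the system block, equation (A.2).

### 1.3. Outline

Section 2 treats identifiability and defines the estimator. Sections 3 and 4 give the upper and lower bounds, and Section 5 lists open questions. The main proofs are in Appendix A and the technical lemmas in Appendix B.

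### 1.4. Notation

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. For an operator $B$, let $|B\rangle\!\rangle=\sum_iB|i\rangle\otimes|i\rangle$. Integrals over compact groups use Haar probability measure.

On $r$ qubits, $\gamma_{2j-1}=\mathsf Z^{\otimes(j-1)}\otimes\mathsf X\otimes I$ and $\gamma_{2j}=\mathsf Z^{\otimes(j-1)}\otimes\mathsf Y\otimes I$. For an antisymmetric matrix $X$, put $\sigma(X)=\frac14\sum_{j,k}X_{jk}\gamma_j\gamma_k$. If $X$ is real, then $\sigma(X)$ is anti-Hermitian, its spectrum is symmetric about zero, and $\|\sigma(X)\|=\|X\|_1/4$.

The operators $e^{\sigma(X)}$ with $X$ real generate $\mathrm{Spin}(2r)$. Complex $X$ generate its complexification, denoted by a subscript $\mathbb C$. Conjugation of the $\gamma_j$ maps these groups onto $\mathrm{SO}(2r)$ and $\mathrm{SO}(2r,\mathbb C)$. The kernel is $\pm I$, and $e^{\sigma(X)}$ is sent to $e^X$.

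The irreducible representation of $\mathrm{SO}(2n)$ with highest weight $\lambda$ is $Q_\lambda$, with character $\chi_\lambda$ and dimension $d_\lambda$. Matrix coefficients are extended holomorphically to $\mathrm{SO}(2n,\mathbb C)$. Standard facts on Lie groups are taken from [10].

## 2. Identifiability and estimation

Let $\mathcal S$ be the space of the $n$ system qubits, and $\mathcal E$ that of $2n$ environment qubits placed after them. Let $G=\mathrm{Spin}(6n)$ act on $\mathcal S\otimes\mathcal E$. It contains $K=\mathrm{Spin}(2n)$, acting on $\mathcal S$ alone, and $H=\mathrm{Spin}(4n)$, acting on $\mathcal E$ alone. Define
$$
V_g\,\psi=g(\psi\otimes|0\rangle),\qquad \Lambda_g(\rho)=\operatorname{tr}_{\mathcal E}V_g\rho V_g^\dagger .
$$
We write $V_1$ when $g$ is the identity.

### 2.1. Identifiability

**Proposition 1.** *Every Gaussian channel on $n$ modes equals $\Lambda_g$ for some $g\in G$.*

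Since $\Lambda_{hg}=\Lambda_g$ for $h\in H$, we use a loss that minimizes over dilations:
$$
\delta(\hat\Lambda,\Lambda)=\min\big\{\|I-e^{i\theta}V_x^\dagger V_g\|:\ \Lambda_x=\hat\Lambda,\ \Lambda_g=\Lambda,\ \theta\in\mathbb R\big\}.
$$
Define also the *noise level*
$$
\nu(\Lambda)=\inf\Big\|\sum_{j\ge1}A_j^\dagger A_j\Big\|,
$$
where the infimum is over all Kraus representations $A_0,A_1,\dots$ of $\Lambda$. It lies in $[0,1]$ and vanishes for unitary channels.

**Lemma 1.** *With $\delta=\delta(\hat\Lambda,\Lambda)$ and $\nu=\nu(\Lambda)$,*
$$
\operatorname{dist}_M(\hat\Lambda,\Lambda)\le\sqrt{2M\delta}\quad\text{for all }M,\qquad \operatorname{dist}_1(\hat\Lambda,\Lambda)\le3\delta+4\sqrt{\nu\delta}.
$$

Now consider $N$ parallel uses together with a reference copy of $\mathcal S^{\otimes N}$. Put
$$
\mathcal H=\operatorname{span}\{|V_g\rangle\!\rangle^{\otimes N}:g\in G\}\subset\mathcal A\otimes\mathcal E^{\otimes N},
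$$
where $\mathcal A$ consists of the outputs and the reference. The group $G$ acts on $\mathcal H$ by $g^{\otimes N}$, leaving the reference untouched. We write this action as $v\mapsto gv$.

**Proposition 2.** *Let $\Xi$ be a POVM on $\mathcal H$ whose elements commute with $H$. There is a POVM $\tilde\Xi$ on $\mathcal A$ such that $\langle v,(\tilde\Xi(B)\otimes I)v\rangle=\langle v,\Xi(B)v\rangle$ for all $v\in\mathcal H$ and all events $B$.*

### 2.2. Estimation

Let $N\ge24n^2$ be even, and set $w=\lfloor N/(12n)\rfloor$. Then $w\ge2n$ and $w\ge N/(24n)$.

#### 2.2.1. The probe

Let $\mathbb B$ be the box of weights
$$
\lambda_j=2w(n+1-j)+t_j,\qquad t_j\in\{0,\dots,w\},\quad 1\le j\le n.
$$
They satisfy $N/4\ge\lambda_1>\dots>\lambda_n>0$. Define
$$
\alpha_\lambda=\prod_{j=1}^n\sqrt{2/w}\,\sin(\pi t_j/w).\tag{2.1}
$$
Then $\sum_\lambda\alpha_\lambda^2=1$, and $\alpha$ vanishes on the boundary of $\mathbb B$.

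By Lemma 3, each $Q_\lambda$ with $\lambda\in\mathbb B$ occurs in the $K$-module $\mathcal S^{\otimes N}$. Let $m_\lambda\ge1$ be its multiplicity and $\Pi_\lambda$ its isotypic projection. The probe is the unit vector $|T\rangle\!\rangle$, where
$$
T=\sum_{\lambda\in\mathbb B}\alpha_\lambda(d_\lambda m_\lambda)^{-1/2}\,\Pi_\lambda .
$$
After $N$ parallel uses of $\Lambda_g$, the state including the environment is $g\Psi$, where
$$
\Psi=\sum_{\lambda\in\mathbb B}\alpha_\lambda\Psi^\lambda,\qquad \Psi^\lambda=(d_\lambda m_\lambda)^{-1/2}\,|V_1^{\otimes N}\Pi_\lambda\rangle\!\rangle .
$$
Each $\Pi_\lambda$ is a linear combination of operators $k^{\otimes N}$ with $k\in K$, and $V_1k=V_k$. Hence $\Psi^\lambda\in\mathcal H$.

#### 2.2.2. The measurement

Let $D_\lambda$ be the dimension of the irreducible representation of $G$ with highest weight
$$
\hat\lambda=(N/2,\dots,N/2,\lambda_1,\dots,\lambda_n),
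$$
in which $N/2$ appears $2n$ times. Put $\xi=\sum_{\lambda\in\mathbb B}\sqrt{d_\lambda D_\lambda}\,\Psi^\lambda$.

**Lemma 2.** *The operator $\int_G|x\xi\rangle\langle x\xi|\,dx$ is the orthogonal projection onto $\mathcal H_0=\operatorname{span}\{g\Psi^\lambda:g\in G,\lambda\in\mathbb B\}$.*

Thus $|x\xi\rangle\langle x\xi|\,dx$ is a measurement with outcome $x\in G$. We report only $\Lambda_x$, which gives
$$
\Xi(B)=\int_{\{x:\Lambda_x\in B\}}|x\xi\rangle\langle x\xi|\,dx .\tag{2.2}
$$
On the orthogonal complement of $\mathcal H_0$ in $\mathcal H$ we report the identity channel. Since $\Lambda_{hx}=\Lambda_x$, the elements of $\Xi$ commute with $H$, and Proposition 2 applies.

> **Algorithm 1.** *Input:* $n$, an even $N\ge24n^2$, and access to $\Lambda$.
> 1. Prepare $|T\rangle\!\rangle$.
> 2. Apply $\Lambda^{\otimes N}$ to its first half.
> 3. Measure the POVM $\tilde\Xi$ obtained from (2.2) and Proposition 2.
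> 4. Output the resulting Gaussian channel $\hat\Lambda$.

## 3. Statistical guarantees

### 3.1. Error of the estimated dilation

If $\Lambda=\Lambda_g$, the output $\hat\Lambda$ has the law of $\Lambda_x$, where $y=x^{-1}g$ has density $|\langle\xi,y\Psi\rangle|^2$ on $G$. This density does not depend on $g$. Appendix B.1 shows that, for almost every $y$,
$$
V_x^\dagger V_g=V_1^\dagger V_y=\omega\,z,\qquad 0<|\omega|\le1,\quad z\in K_{\mathbb C}.\tag{3.1}
$$
The pair $(\omega,z)$ is unique up to a common sign. Let $Z\in\mathrm{SO}(2n,\mathbb C)$ be the image of $z$.

**Theorem 3.** *For every even $N\ge24n^2$,*
$$
\mathbb E(1-|\omega|)\le\frac{5n^2}{N},\qquad \mathbb E\|Z-I\|_F^2\le\frac{700\,n}{w^2}.
$$

The second bound is of order $n^3/N^2$. The system block is therefore estimated at the Heisenberg rate, however strong the coupling to the environment.

### 3.2. Error of the estimated channel

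**Theorem 4.** *For every Gaussian channel $\Lambda$ on $n$ modes and every even $N\ge24n^2$, Algorithm 1 satisfies*
$$
\mathbb E\,\delta(\hat\Lambda,\Lambda)\le4000\,n^2/N .
$$

Markov's inequality and Lemma 1 give the following consequence.

**Corollary 5.** *Put $\delta_N=12000\,n^2/N$. With probability at least $2/3$, simultaneously for all $M$,*
$$
\operatorname{dist}_M(\hat\Lambda,\Lambda)\le\sqrt{2M\delta_N},\qquad \operatorname{dist}_1(\hat\Lambda,\Lambda)\le3\delta_N+4\sqrt{\nu(\Lambda)\delta_N}.
$$
*In particular, for $\varepsilon\in(0,1)$, $O(n^2M/\varepsilon^2)$ parallel queries suffice for $\operatorname{dist}_M\le\varepsilon$.*

**Remark 1 (Adaptation to the noise level).** The second bound is at most $\varepsilon$ once $N\ge C(n^2/\varepsilon+\nu(\Lambda)n^2/\varepsilon^2)$, for a universal constant $C$. Algorithm 1 does not use $\nu(\Lambda)$. It attains the rate $n^2/\varepsilon$ on every Gaussian channel with $\nu(\Lambda)=O(\varepsilon)$.

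## 4. Lower bounds

**Theorem 6.** *Let $M\ge1$ and $0<\varepsilon\le1/20$. Suppose that an $N$-query protocol, possibly adaptive, achieves $\operatorname{dist}_M\le\varepsilon$ with probability at least $2/3$ for every Gaussian channel on $n$ modes. Then*
$$
N\ge\frac{n^2M}{200\,\varepsilon^2}.
$$

With Corollary 5, this shows that the query complexity is $\Theta(n^2M/\varepsilon^2)$.

A *product-probe protocol* applies the channel once to each of $N$ fixed, independently prepared states. Each state may have its own reference system, and the final joint measurement is arbitrary. Every procedure based on copies of the Choi state is of this form.

**Theorem 7.** *There are universal constants $c,\varepsilon_0>0$ with the following property. For $0<\varepsilon\le\varepsilon_0$, a product-probe protocol that learns every $n$-mode Gaussian channel to diamond error $\varepsilon$ with probability $2/3$ needs $N\ge cn^3/\varepsilon^2$.*

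## 5. Discussion

Our results concern the number of queries. We have not shown that Algorithm 1 can be implemented by circuits of polynomial size, and we impose no superselection or Gaussianity constraint on the learner. It remains open whether the same rate can be reached efficiently under such constraints. We have also not proved that the dependence on $\nu$ in Remark 1 is optimal at intermediate noise levels.

## Appendix A. Main proofs

### A.1. Proof of Proposition 1

Take $U$ as in (1.1), with $b$ environment modes. Adding idle modes, we may assume $b\ge2n$.

The environment components of the first $2n$ rows of $R$ are vectors in $\mathbb R^{2b}\cong\mathbb C^b$. They span a complex subspace of dimension at most $2n$. A number-preserving Gaussian unitary $h$ of the environment fixes the vacuum up to a phase, and can rotate this subspace into the first $2n$ environment modes. Replacing $U$ by $Uh$, we may assume that the first $2n$ rows of $R$ are supported on the first $6n$ coordinates.

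Complete these rows to a matrix in $\mathrm{SO}(6n)$ and lift it to $g\in G$. Then $U^\dagger\gamma_jU=g^\dagger\gamma_jg\otimes I$ for $j\le2n$. These $\gamma_j$ generate all operators on $\mathcal S$, so $\Lambda=\Lambda_g$. ∎

### A.2. Proof of Lemma 1

Choose dilations $V,\hat V$ with $\|I-\hat V^\dagger V\|=\delta$, absorbing the phase into $\hat V$.

Purify an $M$-query experiment and run it with $V$ and with $\hat V$. Operations between queries preserve the inner product of the two states, and each query changes it by at most $\delta$. The final inner product thus has modulus at least $1-M\delta$. The trace distance is therefore at most $\sqrt{2M\delta}$.

This implies the second bound when $\nu\ge1/2$. Otherwise, fix a Kraus representation whose value $\nu'$ is below $1/2$; we let $\nu'\downarrow\nu$ at the end. After enlarging the environment, there is a unit vector $e$ such that
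$$
V=A\otimes e+B,\qquad \hat V=\hat A\otimes e+\hat B,
$$
where the ranges of $B$ and $\hat B$ are orthogonal to $\mathcal S\otimes e$ and $\|B\|^2=\nu'$. We have $\|B-\hat B\|\le\|V-\hat V\|\le\sqrt{2\delta}$. Moreover,
$$
(A-\hat A)^\dagger A=(I-\hat V^\dagger V)-(B-\hat B)^\dagger B .
$$
The square matrix $A$ satisfies $A^\dagger A\succeq I/2$, so $\|A-\hat A\|\le\sqrt2\,(\delta+\sqrt{2\delta\nu'})$. Since $\Lambda(\rho)=A\rho A^\dagger+\operatorname{tr}_{\rm env}B\rho B^\dagger$, and likewise for $\hat\Lambda$,
$$
\operatorname{dist}_1\le\|A-\hat A\|+\tfrac12\|B-\hat B\|\,(\|B\|+\|\hat B\|)\le3\delta+4\sqrt{\nu'\delta}.\qquad∎
$$

### A.3. Proof of Proposition 2

Let $\mathfrak A=\operatorname{span}\{h^{\otimes N}:h\in H\}$, a $*$-algebra on $\mathcal E^{\otimes N}$. By analytic continuation, it contains $h^{\otimes N}$ for all $h\in H_{\mathbb C}$. For the same reason, $v_g=|V_g\rangle\!\rangle^{\otimes N}$ lies in $\mathcal H$ for all $g\in G_{\mathbb C}$.

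*Step 1: environment marginals lie in $\mathfrak A$.* A Gaussian state is a limit of states proportional to $e^{i\sigma(X)}$ with $X$ real. By Wick's theorem, its marginals are Gaussian [2].

Let $g\in G_{\mathbb C}$, and let $\mathsf N$ be the number operator of the environment. Then
$$
V_gV_g^\dagger=\lim_{t\to\infty}ge^{-t\mathsf N}g^\dagger .
$$
Each term is a positive multiple of a positive definite element of $G_{\mathbb C}$. By the polar decomposition, such an element is $e^{i\sigma(X)}$ with $X$ real. Hence $\rho_g=\operatorname{tr}_{\mathcal S}V_gV_g^\dagger$ is proportional to a Gaussian state. It follows that $\rho_g^{\otimes N}\in\mathfrak A$, and this operator is the environment marginal of $v_g$.

*Step 2: on $\mathcal H$, every environment operator acts like an element of $\mathfrak A$.* Let $Y$ act on $\mathcal E^{\otimes N}$, and let $Y'$ be its Hilbert–Schmidt projection onto $\mathfrak A$. By Step 1, the function
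$$
(g,g')\mapsto\langle v_g,(I\otimes(Y-Y'))v_{g'}\rangle
$$
vanishes when $g=g'$. It is antiholomorphic in $g$ and holomorphic in $g'$ on the connected group $G_{\mathbb C}$, so it vanishes identically. The compression of $I\otimes Y$ to $\mathcal H$ is therefore the restriction of $I\otimes Y'$. In particular, it commutes with the commutant $\mathfrak M$ of $H$ on $\mathcal H$.

*Step 3: transfer to $\mathcal A$.* For $e\in\mathcal E^{\otimes N}$ write $J_e=I\otimes\langle e|$. Let $\mathcal A_0$ be the span of the vectors $J_ev$ with $v\in\mathcal H$. For $O\in\mathfrak M$, Step 2 with $Y=|e'\rangle\langle e|$ gives
$$
\langle J_{e'}v',J_eOv\rangle=\langle J_{e'}O^\dagger v',J_ev\rangle .
$$
Consequently $\tilde OJ_ev=J_eOv$ defines an operator $\tilde O$ on $\mathcal A_0$, and $O\mapsto\tilde O$ is a unital $*$-homomorphism. It satisfies $(\tilde O\otimes I)v=Ov$ on $\mathcal H$. Apply it to $\Xi$, and complete the resulting POVM arbitrarily on $\mathcal A_0^\perp$. ∎

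### A.4. Proof of Lemma 2

Put $\varphi_\lambda(y)=\omega^N\chi_\lambda(Z)$. By (3.1),
$$
\langle\Psi^\lambda,y\Psi^\mu\rangle=1_{\{\lambda=\mu\}}\,\varphi_\lambda(y)/d_\lambda .\tag{A.1}
$$
By Lemma 3, $\varphi_\lambda(y)=\operatorname{tr}(P\pi_{\hat\lambda}(y))$ for an orthogonal projection $P$. Schur orthogonality gives the convolution identity $\varphi_\lambda*\varphi_\mu=1_{\{\lambda=\mu\}}\varphi_\lambda/D_\lambda$. Therefore
$$
\int_G\langle g\Psi^\lambda,x\xi\rangle\langle x\xi,g'\Psi^\mu\rangle\,dx
=1_{\{\lambda=\mu\}}\frac{\varphi_\lambda(g^{-1}g')}{d_\lambda}
=\langle g\Psi^\lambda,g'\Psi^\mu\rangle .
$$
Since every $x\xi$ lies in $\mathcal H_0$, the claim follows. ∎

### A.5. Proof of Theorem 3

Put $c_\lambda=d_\lambda/D_\lambda$ and $u_\lambda=\alpha_\lambda/(d_\lambda\sqrt{c_\lambda})$, with $u_\lambda=0$ outside $\mathbb B$. By (A.1), the density of $y$ is
$$
|\omega^Nf(Z)|^2,\qquad f=\sum_\lambda u_\lambda d_\lambda\chi_\lambda .
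$$

*The scalar.* Write $c_\lambda^{(N)}$ to display the dependence on $N$. Since $\lambda_1\le N/4\le(N-2)/2$, Lemma 3 also applies with $N-2$ in place of $N$. It gives
$$
\mathbb E|\omega|^{-4}=\int_G|\omega^{N-2}f(Z)|^2\,dy=\sum_\lambda\alpha_\lambda^2\,\frac{c_\lambda^{(N-2)}}{c_\lambda^{(N)}} .
$$
Replacing $N$ by $N-2$ lowers each $L_r$ in (B.1) by one. Hence
$$
\frac{c_\lambda^{(N-2)}}{c_\lambda^{(N)}}=\prod_{r<s}\frac{L_r+L_s}{L_r+L_s-2}\ \prod_{r,j,\pm}\frac{L_r\pm\ell_j}{L_r\pm\ell_j-1}.
$$
On $\mathbb B$ we have $L_r+L_s-2\ge N$ and $L_r-\ell_j-1\ge N/4$. The ratio is thus at most
$$
(1+2/N)^{2n^2}(1+4/N)^{4n^2}\le e^{20n^2/N}.
$$
By Jensen's inequality,
$$
\mathbb E(1-|\omega|)\le\tfrac14\,\mathbb E\log|\omega|^{-4}\le5n^2/N .
$$

*The matrix.* Write $\lambda\sim\mu$ when the two weights differ by $\pm1$ in exactly one coordinate. The function $(Z-I)_{ij}f(Z)$ involves only weights in the support of $u$ and their neighbours. All of these lie in $\mathbb B$. Lemmas 3 and 4 therefore give the exact identity
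$$
\mathbb E\|Z-I\|_F^2=\sum_{\lambda,\mu\in\mathbb B:\ \lambda\sim\mu}c_\mu d_\mu d_\lambda\,(u_\lambda-u_\mu)^2,\tag{A.2}
$$
where the sum is over ordered pairs. Each summand equals $(A\alpha_\lambda-B\alpha_\mu)^2$, with
$$
A=\sqrt{\frac{c_\mu d_\mu}{c_\lambda d_\lambda}},\qquad B=\sqrt{\frac{d_\lambda}{d_\mu}} .
$$

Suppose the weights differ in coordinate $i$, and let $i'=\min(i,n+1-i)$. By Lemma 5, both $|\log A|$ and $|\log B|$ are at most
$$
\theta_i=\frac{4+\log(n/i')}{2w}\le1 .
$$
Thus $|A-1|$ and $|B-1|$ are at most $2\theta_i$, and the summand is at most
$$
3(\alpha_\lambda-\alpha_\mu)^2+12\theta_i^2(\alpha_\lambda^2+\alpha_\mu^2).
$$
For a fixed $i$, (2.1) gives
$$
\sum(\alpha_\lambda-\alpha_\mu)^2=8\sin^2\frac{\pi}{2w}\le\frac{20}{w^2},\qquad \sum(\alpha_\lambda^2+\alpha_\mu^2)\le4 .
$$
Also,
$$
\sum_{i=1}^n\big(4+\log(n/i')\big)^2\le2n\int_0^1(4-\log t)^2\,dt=52n .
$$
Hence (A.2) is at most $(60+12\cdot52)\,n/w^2\le700\,n/w^2$. ∎

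### A.6. Proof of Theorem 4

We claim that
$$
\delta(\Lambda_x,\Lambda_g)\le(1-|\omega|)+4\|Z-I\|_1 .\tag{A.3}
$$
If $\|Z-I\|_1>1/2$, this follows from $\delta\le2$.

Otherwise, let $X$ be the principal logarithm of $Z$. It is antisymmetric because $Z^T=Z^{-1}$, and its power series gives $\|X\|_1\le2\|Z-I\|_1$. We have $z=\pm e^{\sigma(X)}$ and
$$
\|\sigma(X)\|\le\tfrac14\big(\|\operatorname{Re}X\|_1+\|\operatorname{Im}X\|_1\big)\le\|Z-I\|_1\le\tfrac12 .
$$
Choose $\theta$ so that $e^{i\theta}\omega z=|\omega|e^{\sigma(X)}$. Then
$$
\|I-e^{i\theta}\omega z\|\le(1-|\omega|)+\|I-e^{\sigma(X)}\|\le(1-|\omega|)+2\|Z-I\|_1,
$$
which proves (A.3).

Finally, $\|Z-I\|_1\le\sqrt{2n}\,\|Z-I\|_F$. Theorem 3 and $w\ge N/(24n)$ give
$$
\mathbb E\|Z-I\|_1\le\sqrt{1400}\,n/w\le900\,n^2/N .
$$
Taking expectations in (A.3) completes the proof. ∎

### A.7. Proof of Theorem 6

Let $\psi$ be uniformly distributed on the $K$-orbit of the vacuum, and put $\Lambda^\psi(\rho)=\operatorname{tr}(\rho)\,|\psi\rangle\langle\psi|$. This channel is Gaussian: swap the system with $n$ vacuum modes and then apply an element of $K$. Any $N$-query protocol for $\Lambda^\psi$ can be simulated by a measurement on $\psi^{\otimes N}$.

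Choose $\hat\psi$ in the orbit to minimize $\operatorname{dist}_M(\hat\Lambda,\Lambda^{\hat\psi})$, and put $F=|\langle\hat\psi,\psi\rangle|^2$. When the protocol succeeds, the triangle inequality gives $\sqrt{1-F^M}\le2\varepsilon$. Hence, for every integer $k\ge1$,
$$
\mathbb E F^k\ge\tfrac23\,e^{-8\varepsilon^2k/M}.\tag{A.4}
$$

The vectors $\psi^{\otimes N}$ span an irreducible $K$-module. Let $P_N$ be the projection onto it. By Weyl's formula, its dimension is
$$
r_N=\prod_{1\le i<j\le n}\frac{N+2n-i-j}{2n-i-j}.
$$
Schur's lemma gives $\mathbb E|\psi\rangle\langle\psi|^{\otimes(N+k)}=P_{N+k}/r_{N+k}$, and we have $P_{N+k}\preceq P_N\otimes I$. Integrating against the POVM that produces $\hat\psi$ yields $\mathbb EF^k\le r_N/r_{N+k}$.

Take $k=3(N+2n)$. Each of the $p=n(n-1)/2$ factors of $r_N/r_{N+k}$ is then at most $1/4$. Comparison with (A.4) gives
$$
24(N+2n)\,\varepsilon^2/M\ge p\log4-\log(3/2)\ge p\log(8/3)\ge0.245\,n^2 .
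$$
Thus $N+2n\ge n^2M/(100\varepsilon^2)$. Since $2n\le n^2M/(200\varepsilon^2)$, the theorem follows. ∎

### A.8. Proof of Theorem 7

Let $S$ be uniform on $\{\pm1\}^{n\times n}$, and define
$$
W_S=\frac\eta2\sum_{j,k\le n}S_{jk}\gamma_j\gamma_{n+k},\qquad U_S=e^{W_S}.
$$
We identify $U_S$ with its channel. There is a universal constant $\kappa\ge1$ such that $\|S\|\le\kappa\sqrt n$ with probability at least $0.99$; call such $S$ *regular*. Set $\varepsilon_0=1/(80\kappa^2)$ and $\eta=80\kappa\varepsilon n^{-3/2}$. For regular $S$,
$$
\|W_S\|=\eta\|S\|_1/2\le1/2 .
$$

*Separation.* Let $S,S'$ be regular and differ in $\ell$ entries. Put $\Delta=W_S-W_{S'}$. We have
$$
U_{S'}^\dagger U_S-I=\int_0^1e^{-tW_{S'}}\Delta\,e^{tW_S}\,dt,
$$
and this differs from $\Delta$ by at most $\|\Delta\|/2$ in norm.

Let $v_\pm$ be unit eigenvectors of $\Delta$ with eigenvalues $\pm i\|\Delta\|$. The vector $U_{S'}^\dagger U_S(v_++v_-)/\sqrt2$ has overlap at least $\|\Delta\|/2$ with $(v_+-v_-)/\sqrt2$, which is orthogonal to the input. Hence
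$$
\operatorname{dist}_1(U_S,U_{S'})\ge\frac{\|\Delta\|}2=\frac\eta4\|S-S'\|_1\ge\frac{\eta\,\|S-S'\|_F^2}{4\,\|S-S'\|}\ge\frac{\eta\,\ell}{2\kappa\sqrt n}.
$$
Let $\hat S$ be a regular matrix whose channel is nearest to $\hat\Lambda$. If $S$ is regular and the protocol succeeds, then $\hat S$ has at most $0.05n^2$ wrong entries. This event has probability at least $0.65$. The expected number of wrong entries is therefore at most $0.4n^2$.

*Indistinguishability.* Flipping one entry of $S$ changes $U_S$ by at most $\eta$ in operator norm. For each purified probe, the two outputs then have overlap at least $1-\eta^2/2$. The two $N$-fold product states are within trace distance $\eta\sqrt N$.

If $\eta^2N\le1/100$, each entry is guessed wrongly with probability at least $0.45$, a contradiction. Thus $N>1/(100\eta^2)$, which is the claimed bound. ∎

## Appendix B. Auxiliary proofs and technical lemmas

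### B.1. The factorization (3.1)

Let $b_1,\dots,b_{2n}$ be the annihilation operators of the environment. The Lie algebra of $G_{\mathbb C}$ decomposes as $\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n_+$, where:

- $\mathfrak n_+$ is spanned by the operators $b_rb_s$ and $b_r\gamma_j$ with $j\le2n$;
- $\mathfrak n_-=\mathfrak n_+^\dagger$;
- $\mathfrak l$ is spanned by the Lie algebra of $K_{\mathbb C}$ and the operators $b_r^\dagger b_s-\frac12 1_{\{r=s\}}$.

The subalgebra $\mathfrak l\oplus\mathfrak n_+$ is parabolic. Its open Bruhat cell is the complement of a proper algebraic subvariety, and that subvariety meets $G$ in a null set. Almost every $y\in G$ can thus be written as
$$
y=e^{Y_-}\,z\,l\,e^{Y_+}.
$$
Here $Y_\pm\in\mathfrak n_\pm$, $z\in K_{\mathbb C}$, and $l$ is a product of exponentials of linear combinations of the operators $b_r^\dagger b_s-\frac121_{\{r=s\}}$.

Since $b_rV_1=0$, we have $Y_+V_1=0$, $V_1^\dagger Y_-=0$, and $lV_1=\omega V_1$ for a scalar $\omega\ne0$. This gives $V_1^\dagger V_y=\omega z$. The left side is a contraction and $\det z=1$, so $|\omega|\le1$. The only scalars in $K_{\mathbb C}$ are $\pm I$, which gives uniqueness up to sign.

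### B.2. Norms of lifted matrix coefficients

**Lemma 3.** *Let $N$ be even, and let $\lambda$ be an integer weight with $N/2\ge\lambda_1\ge\dots\ge\lambda_n\ge0$.*

1. *$Q_\lambda$ occurs in $\mathcal S^{\otimes N}$.*
2. *If $f$ lies in the span of the matrix coefficients of $Q_\lambda$, then $\omega^Nf(Z)$ lies in the span of those of the irreducible $G$-representation $\pi_{\hat\lambda}$, and*
$$
\int_G|\omega^Nf(Z)|^2\,dy=c_\lambda\int_{\mathrm{SO}(2n)}|f|^2,\qquad c_\lambda=d_\lambda/D_\lambda .
$$
*Functions arising from different $\lambda$ are orthogonal on $G$.*
3. *$\omega^N\chi_\lambda(Z)=\operatorname{tr}(P\pi_{\hat\lambda}(y))$ for an orthogonal projection $P$.*

*Proof.* As a $K$-module, $\mathcal S\otimes\mathcal S\cong\bigwedge\mathbb C^{2n}$. It contains highest weight vectors of weight $(1^k,0^{n-k})$ for every $0\le k\le n$. A tensor product of $N/2$ suitable ones is a highest weight vector of weight $\lambda$, which proves (1).

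Order the Cartan coordinates of $G$ with the environment modes first, giving the vacuum weight $+1/2$ in each of them. The positive root vectors are those in $\mathfrak n_+$, the operators $b_rb_s^\dagger$ with $r<s$, and the positive root vectors of $K$.

If $v\in Q_\lambda\subset\mathcal S^{\otimes N}$ is a highest weight vector for $K$, all of these annihilate $V_1^{\otimes N}v$. That vector is therefore a highest weight vector for $G$, of weight $\hat\lambda$. So $V_1^{\otimes N}$ embeds $Q_\lambda$ isometrically in a copy of $\pi_{\hat\lambda}$. For $v,v'\in Q_\lambda$, (3.1) gives
$$
\langle V_1^{\otimes N}v',\,y^{\otimes N}V_1^{\otimes N}v\rangle=\omega^N\langle v',\pi_\lambda(Z)v\rangle .
$$
Schur orthogonality on the two groups proves (2). For (3), take $P$ to be the projection onto the image of $Q_\lambda$. ∎

Put $\ell_j=\lambda_j+n-j$ for $j\le n$, and $L_r=N/2+3n-r$ for $r\le2n$. Weyl's dimension formula gives
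$$
d_\lambda=C_n\prod_{i<j}(\ell_i^2-\ell_j^2),\qquad 
\frac1{c_\lambda}=C_n'\prod_{r<s}(L_r^2-L_s^2)\prod_{r,j}(L_r^2-\ell_j^2),\tag{B.1}
$$
where $C_n$ and $C_n'$ depend only on $n$.

### B.3. A discrete Dirichlet form

**Lemma 4.** *Let $f=\sum_\lambda u_\lambda d_\lambda\chi_\lambda$ be a finite sum with real coefficients. Let $\mathsf P_\mu$ be the orthogonal projection of $L^2(\mathrm{SO}(2n))$ onto the matrix coefficients of $Q_\mu$. Then*
$$
\sum_{i,j}\big\|\mathsf P_\mu[(k-I)_{ij}f(k)]\big\|_{L^2}^2=d_\mu\sum_{\lambda\sim\mu}d_\lambda(u_\lambda-u_\mu)^2,
$$
*where the sum on the right is over dominant weights $\lambda$.*

*Proof.* By Plancherel's formula, the left side is $d_\mu$ times the squared Frobenius norm of
$$
\int f(k)\,(k\otimes\pi_\mu(k))^\dagger\,dk\;-\;I\otimes\int f(k)\,\pi_\mu(k)^\dagger\,dk .
$$
The vector representation of $\mathrm{SO}(2n)$ is minuscule, so $\mathbb C^{2n}\otimes Q_\mu=\bigoplus_{\lambda\sim\mu}Q_\lambda$. The first integral acts on the summand $Q_\lambda$ as the scalar $u_\lambda$. The second term is $u_\mu I$. ∎

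### B.4. Variation of the dimensions

**Lemma 5.** *Extend $d_\lambda$ and $c_\lambda$ to the convex hull of $\mathbb B$ by (B.1), and let $i'=\min(i,n+1-i)$. On this set,*
$$
|\partial_i\log d_\lambda|\le\frac{3+\log(n/i')}{w},\qquad |\partial_i\log c_\lambda|\le\frac1w .
$$

*Proof.* We have
$$
\partial_i\log d_\lambda=\sum_{j\ne i}\Big(\frac1{\ell_i-\ell_j}+\frac1{\ell_i+\ell_j}\Big).
$$
Put $\beta=2w+1$. Then $\ell_i-\ell_j=\beta(j-i)+t_i-t_j$ with $|t_i-t_j|\le\beta/2$. It follows that
$$
\sum_{j\ne i}\Big|\frac1{\ell_i-\ell_j}-\frac1{\beta(j-i)}\Big|\le\sum_{j\ne i}\frac1{\beta(j-i)^2}\le\frac4\beta .
$$
Terms on opposite sides of $i$ cancel, so
$$
\Big|\sum_{j\ne i}\frac1{j-i}\Big|=\sum_{k=i'}^{n-i'}\frac1k\le1+\log(n/i').
$$
Next, $\ell_i+\ell_j\ge2w(i'+n+1-j)$, which gives
$$
\sum_{j\ne i}\frac1{\ell_i+\ell_j}\le\frac{\log(1+n/i')}{2w}\le\frac{1+\log(n/i')}{2w}.
$$
Adding these estimates proves the first bound. For the second, $L_r-\ell_i\ge N/4$ gives
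$$
0\le\partial_i\log c_\lambda=\sum_{r=1}^{2n}\frac{2\ell_i}{L_r^2-\ell_i^2}\le\sum_{r=1}^{2n}\frac1{L_r-\ell_i}\le\frac{8n}N\le\frac1w .\qquad∎
$$
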